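\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\GP}{\textsc{Greene Partition}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}

\title{Attaining the Robinson--Schensted shape\\ by increasing subsequences is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a permutation $\pi$ of Robinson--Schensted shape $\lambda$, Greene's theorem states that the largest union of $k$ increasing subsequences of $\pi$ has $\lambda_1+\dots+\lambda_k$ entries. It is well known that $\pi$ nevertheless need not split into increasing subsequences of lengths $\lambda_1,\lambda_2,\dots$. We determine the complexity of deciding whether it does. The problem is NP-complete, even if every part of $\lambda$ is $3$, $5$, or $7$. The number of distinct parts is best possible: the problem is solvable in polynomial time if $\lambda$ has at most two distinct parts, however large they are. The hardness result implies that \textsc{Cluster Deletion} is NP-hard on permutation graphs of clique number~$7$. This strengthens a recent theorem of Galesi, Huynh, Patey, and Ranjbar, whose reduction uses cliques of unbounded size. It also implies that \textsc{Sum Coloring} and \textsc{Minimum Entropy Coloring} are NP-hard on permutation graphs of independence number~$7$. For all three problems it is NP-hard already to decide whether the optimum equals the lower bound given by Greene's theorem.
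\end{abstract}

\section{Introduction}\label{sec:intro}

The Robinson--Schensted correspondence associates with each permutation $\pi$ of length $n$ an integer partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ of $n$, the \emph{shape} of $\pi$, which can be computed in polynomial time. Schensted~\cite{Schensted} proved that $\lambda_1$ is the length of a longest increasing subsequence. Greene~\cite{Greene} proved that, for every $k$, the largest number of entries that can be covered by $k$ increasing subsequences is $\lambda_1+\dots+\lambda_k$.

Greene's theorem interprets the partial sums of $\lambda$, but not the individual parts. A standard example is $236145$, which has shape $(4,2)$, see~\cite{CPW}. It is covered by $236$ and $145$, but its only increasing subsequence of length four is $2345$, and the two remaining entries decrease. We call a partition of $\pi$ into increasing subsequences of lengths $\lambda_1,\lambda_2,\dots$ a \emph{Greene partition}. Such a partition solves Greene's covering problems for all $k$ at once. Our subject is the following problem.

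\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\GP\\[1mm]
\textbf{Input:} A permutation $\pi$.\\[1mm]
\textbf{Question:} Can $\pi$ be partitioned into increasing subsequences whose lengths are the parts of its shape?
\end{minipage}}
\medskip

The study of such partitions goes back to Greene and Kleitman~\cite{GK}. A partition of a poset into chains is \emph{$k$-saturated} if the sum of $\min\{|C|,k\}$ over its chains $C$ equals the largest size of a union of $k$ antichains. Greene partitions are exactly the \emph{completely saturated} partitions, those that are $k$-saturated for all $k$, of the two-dimensional poset defined by $\pi$. Greene and Kleitman showed that for every $k$ some partition is both $k$- and $(k+1)$-saturated. In particular, every permutation with $\lambda_1\le3$ has a Greene partition. West~\cite{West} showed that their theorem is best possible for posets in general. Crites, Panova, and Warrington~\cite{CPW} proved that every separable permutation has a Greene partition. To our knowledge, neither a characterization of the permutations that have one nor the complexity of recognizing them was known.

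Greene partitions also matter for optimization. The \emph{permutation graph} of $\pi$ joins two entries if they form an increasing pair, so that its cliques are the increasing subsequences. Its complement is again a permutation graph. Several well-studied problems ask for a partition into cliques or independent sets whose sizes $\tau_1\ge\tau_2\ge\cdots$ are as unbalanced as possible. In \textsc{Cluster Deletion} we partition a graph $(V,E)$ into cliques and minimize the number $|E|-\sum_i\binom{\tau_i}{2}$ of edges between them. In \textsc{Sum Coloring}~\cite{Kubicka} and \textsc{Minimum Entropy Coloring}~\cite{CFJ} we partition it into independent sets and minimize $\sum_i i\tau_i$ and $-\sum_i\frac{\tau_i}{n}\log\frac{\tau_i}{n}$, respectively. On permutation graphs, substituting the shape for $\tau$ gives a lower bound for each of these problems. We call it the \emph{Greene bound}.

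\textsc{Cluster Deletion} is solvable in polynomial time on cographs~\cite{GHN}, which are the graphs of separable permutations, and on interval graphs~\cite{KP}. Konstantinidis and Papadopoulos~\cite{KP} asked about permutation graphs, and Galesi, Huynh, Patey, and Ranjbar~\cite{GHPR} recently proved NP-hardness on this class. They reduce from a generalization of \textsc{Sum Coloring} in which the costs of the colors are part of the input, which Jansen~\cite{JansenOCCP} had shown to be NP-hard on permutation graphs. Jansen~\cite{JansenMES} also proved that it is NP-hard to partition a permutation into the fewest increasing subsequences of length at most six. These results do not address whether the Greene bound is attained.

\paragraph{Our results.}
Our main result is that the existence of a Greene partition is hard to decide even if all increasing subsequences are short.

\begin{theorem}\label{thm:hard}
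\GP\ is NP-complete, even for permutations whose shape has only the parts $3$, $5$, and $7$.
\end{theorem}

Thus, unless $\mathrm{NP}=\mathrm{coNP}$, the absence of a Greene partition cannot always be certified by an efficiently checkable obstruction. For the three optimization problems we obtain the following.

\begin{corollary}\label{cor:opt}
\textsc{Cluster Deletion} is NP-hard on permutation graphs of clique number $7$. \textsc{Sum Coloring} and \textsc{Minimum Entropy Coloring} are NP-hard on permutation graphs of independence number $7$. In each case it is NP-hard to decide whether the optimum equals the Greene bound.
\end{corollary}

The reduction of Galesi et al.~\cite{GHPR} gives each color its own large clique, whose size encodes the cost of the color. With cliques of at most seven vertices, the parts of a solution cannot be labeled in this way. Moreover, the permutation is then a union of seven decreasing subsequences, and all gadgets have to be lined up along these. We connect distant gadgets by letting subsequences of two different lengths cross each other, in a pattern that simulates a queue. Subsequences of a third length create the conflicts within the gadgets. Our second result shows that a third length is necessary.

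\begin{theorem}\label{thm:poly}
Given a permutation whose shape has at most two distinct parts, one can decide in polynomial time whether it has a Greene partition, and find one if it does.
\end{theorem}

\paragraph{Organization.}
Section~\ref{sec:prelims} fixes notation and Section~\ref{sec:intuition} describes the ideas behind both theorems. Theorem~\ref{thm:hard} and Corollary~\ref{cor:opt} are proved in Section~\ref{sec:hard}, and Theorem~\ref{thm:poly} in Section~\ref{sec:poly}.

\section{Preliminaries}\label{sec:prelims}

We write $[n]=\{1,\dots,n\}$ and identify a permutation $\pi$ with the point set $P=\{(i,\pi(i))\mid i\in[n]\}$. The coordinates of a point $u$ are $x(u)$ and $y(u)$. Conversely, two linear orders $<_x$ and $<_y$ on a finite set define a permutation, by taking ranks as coordinates. For points with $x(u)<x(v)$ we write $u\prec v$ if $y(u)<y(v)$, and $u\lhd v$ otherwise. Both relations are transitive. The words \emph{chain}, \emph{antichain}, and \emph{comparable} refer to $\prec$. Thus chains are increasing subsequences, antichains are decreasing subsequences, and each antichain is linearly ordered by $\lhd$.

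The \emph{type} of a partition of $P$ into chains is the nonincreasing sequence of their sizes. Exponents denote repeated parts, integer partitions are padded with zeros where needed, and $\lambda'$ is the conjugate of $\lambda$.

\begin{theorem}[Greene~\cite{Greene}]\label{thm:greene}
Let $P$ have shape $\lambda$. For every $k$, the largest size of a union of $k$ chains is $\lambda_1+\dots+\lambda_k$, and the largest size of a union of $k$ antichains is $\lambda'_1+\dots+\lambda'_k$.
\end{theorem}

A \emph{monotone rectilinear formula} is a CNF formula with at most three literals per clause, in which each clause is \emph{positive} (no literal is negated) or \emph{negative} (all are), together with a crossing-free drawing of the following kind. The variables are disjoint segments on a horizontal axis. The positive clauses are horizontal segments on one side of the axis, and the negative clauses are horizontal segments on the other side. Each clause is joined to each of its variables by one vertical segment, called a \emph{leg}.

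\begin{theorem}[de Berg and Khosravi~\cite{dBK}]\label{thm:sat}
Deciding whether a monotone rectilinear formula is satisfiable is NP-hard.
\end{theorem}

\section{Intuition}\label{sec:intuition}

Suppose that $P$ is divided into antichains, which we call layers. A chain has at most one point in each layer, so the layer sizes bound the number of points that $k$ chains can cover. If a partition attains this bound for all $k$, then a layer of size $r$ is used exactly by the $r$ longest chains. The length of a chain thus determines which layers it visits.

With only two lengths, a solution colors each layer with the colors ``long'' and ``short''. Such a coloring is described by the number of long points in each initial segment of the layer. It turns out that each condition that matters compares just two of these numbers. This leads to a shortest-path problem and to Theorem~\ref{thm:poly}.

For the hardness proof we use seven layers $V_1,\dots,V_7$. \emph{Long} chains visit all of them, \emph{medium} chains visit $V_2,\dots,V_6$, and \emph{short} chains visit $V_3,V_4,V_5$. Think of each layer as a horizontal row. Between $V_4$ and $V_5$ a chain may move a large but limited distance sideways, whereas all other steps are local. Two crossing chains of the same length can exchange their ends, but a long and a medium chain that do so here both end up with length six. We can therefore force a long chain to move far to the right and a medium chain far to the left, so that they arrive at the same place in $V_5$. They will collide there unless at least one of them has already made an extra step in its direction before leaving $V_4$.

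We view such a pair as an arc between the two gadgets in which the chains start, and the extra step as a cost that one of the two gadgets has to pay. The gadgets restrict which sets of arcs they can pay for. Since chains of equal length keep their order, the arcs end in the order in which they begin. This first-in-first-out restriction still leaves enough room for planar formulas. Finally, we pad the middle layers so that the unused points can always be covered by short chains.

\section{NP-hardness for three distinct parts}\label{sec:hard}

\GP\ is in NP because the shape can be computed in polynomial time. For the hardness, let $\Phi$ be a monotone rectilinear formula with at least one clause. We build a permutation that has a Greene partition exactly if $\Phi$ is satisfiable.

\subsection{Construction}\label{sec:construction}

In Section~\ref{sec:network} we turn $\Phi$ into a network whose arcs obey the first-in-first-out restriction. In Section~\ref{sec:layered} we show that it suffices to describe the permutation by a layered graph. Sections~\ref{sec:node} and~\ref{sec:arc} define this graph.

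\subsubsection{Queue networks}\label{sec:network}

A \emph{queue network} is a directed graph with nodes $1,\dots,s$ and arcs $e_j=(t_j,h_j)$, $j\in[m]$, such that
\[
t_j<h_j\ \text{ for all } j,\qquad t_1\le\dots\le t_m,\qquad h_1\le\dots\le h_m .
\]
Each node is labeled with one of four kinds. A \emph{switch} has any number of incident arcs. A \emph{stop} has exactly one. A \emph{fork} has one incoming and two outgoing arcs, and a \emph{join} has two incoming arcs and one outgoing arc. A set of arcs incident with a switch is \emph{admissible} if it does not contain both an incoming and an outgoing arc. At any other node, a set of incident arcs is \emph{admissible} if it does not contain all of them. Subsets of admissible sets are admissible. A \emph{charging} assigns each arc to one of its two ends so that every node receives an admissible set.

Encoding formulas by orientations in this way is familiar from constraint logic~\cite{HD}. The row-by-row numbering in the next proof is the standard one-queue layout of a leveled planar graph~\cite{HR}.

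\begin{lemma}\label{lem:network}
From $\Phi$ we can compute in polynomial time a queue network that has a charging if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
We arrange the nodes in rows. Row $0$ contains a switch for each variable, in the order of the drawing. For each leg of a positive clause we start an \emph{open} arc, one whose head is not yet fixed, at the switch of its variable. The open arcs are ordered like their legs.

We process the positive clauses by increasing distance from the axis. When it is the turn of a clause $C$, its open arcs are consecutive, because a leg of an unprocessed clause between two legs of $C$ would meet the segment of $C$. While $C$ has at least two open arcs, we append a row in which two consecutive ones enter a join, and the join starts a new open arc of $C$. When one is left, we append a row in which it enters a stop. In each of these rows, every other open arc enters a switch of its own, which starts a new open arc of the same clause. The new nodes and the new open arcs inherit the left-to-right order. The negative clauses are treated in the same way in rows $-1,-2,\dots$, with all arcs reversed and with forks in place of joins.

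Every arc leads from a row to the next one, and the arcs between two rows are ordered so that neither their tails nor their heads ever move left. Numbering the nodes and the arcs row by row, from left to right, therefore gives a queue network. Its size is polynomial. The arcs of a clause $C$ form a tree $T_C$ whose leaves are a stop and the switches of the variables of $C$. Different trees share only variable switches.

Suppose that $\Phi$ has a satisfying assignment. Root each $T_C$ at a variable that satisfies $C$ and assign each arc of $T_C$ to its end nearer to the root. No node outside row $0$ receives all of its arcs, which makes its set admissible, since the switches outside row $0$ have only two arcs. True variables receive only outgoing arcs and false variables only incoming arcs. Hence this is a charging.

Conversely, given a charging, set a variable to true if and only if its switch receives an outgoing arc. Walk in $T_C$ from the stop, always leaving the current node along an arc that is not assigned to it. This is possible at every node outside row $0$, and the walk never turns back. It thus ends at a variable switch that receives an arc of $T_C$. If $C$ is positive, this arc is outgoing and the variable is true. If $C$ is negative, the arc is incoming, so the switch receives no outgoing arc and the variable is false.
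\end{proof}

From now on we fix this network, with $s$ nodes and $m$ arcs.

\subsubsection{Layered graphs}\label{sec:layered}

A \emph{layered graph} has its vertices partitioned into linearly ordered layers $V_1,V_2,\dots$, and has edges only between consecutive layers. It is \emph{monotone} if, of any two consecutive layers, one has the following property: the neighbors of each of its vertices $u$ in the other layer form a nonempty interval $[\lo(u),\hi(u)]$, the \emph{window} of $u$, and the functions $\lo$ and $\hi$ are nondecreasing. A \emph{track} is a path with exactly one vertex in each of some consecutive layers.

\begin{lemma}\label{lem:realize}
Given a monotone layered graph, we can compute in polynomial time a permutation on its vertex set such that every layer is an antichain, and any $u\in V_i$ and $v\in V_{i+1}$ satisfy $u\prec v$ if they are adjacent and are incomparable otherwise.
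\end{lemma}

\begin{proof}
We construct linear orders $<_x$ and $<_y$ such that, on each layer, $<_x$ is the given order and $<_y$ is its reverse. The layers are then antichains.

We first define the orders on $V_i\cup V_{i+1}$. Suppose that the windows belong to the vertices $u\in V_i$. Insert $u$ into $V_{i+1}$ in the gap immediately before $\lo(u)$ with respect to $<_x$, and in the gap immediately before $\hi(u)$ with respect to $<_y$. Since $\lo$ and $\hi$ are nondecreasing, this is compatible with the required orders on $V_i$. For $v\in V_{i+1}$ we get
\[
u<_xv\iff v\ge\lo(u),\qquad u<_yv\iff v\le\hi(u).
\]
Both conditions hold if $v$ is in the window of $u$, and exactly one holds otherwise. If the windows belong to the vertices $v\in V_{i+1}$, insert $v$ into $V_i$ immediately after $\hi(v)$ in $<_x$ and immediately after $\lo(v)$ in $<_y$, with the same conclusion.

Two linear orders that agree on the intersection of their ground sets have a common linear extension. Hence we can combine the orders on $V_1\cup\dots\cup V_i$ with those on $V_i\cup V_{i+1}$, for $i=2,3,\dots$ in turn.
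\end{proof}

In this permutation every track is a chain, and every chain that occupies consecutive layers is a track. We will need no further information on nonconsecutive layers. Next we show that tracks through the same layers can be sorted.

\begin{lemma}\label{lem:uncross}
Let $r$ disjoint tracks of a monotone layered graph visit the same layers, and let $X$ be the set of their vertices. For each $k\in[r]$, the $k$-th vertices of $X$ in these layers form a track.
\end{lemma}

\begin{proof}
Let $u_1<\dots<u_r$ and $v_1<\dots<v_r$ be the vertices of $X$ in two consecutive layers, where the windows belong to the $u_i$. The tracks match $u_1,\dots,u_k$ to $k$ vertices that are at most $\hi(u_k)$, so $v_k\le\hi(u_k)$. They match $u_k,\dots,u_r$ to $r-k+1$ vertices that are at least $\lo(u_k)$, so $v_k\ge\lo(u_k)$.
\end{proof}

We now build a monotone layered graph $G$ with layers $V_1,\dots,V_7$.

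\subsubsection{Node gadget}\label{sec:node}

Consider a node with $p$ outgoing and $q$ incoming arcs and let $d=p+q$. Its gadget has $p$ vertices in $V_1$, $d$ vertices in $V_2$, and $d+1$ vertices in each of $V_3$ and $V_4$. Within the gadget we number the vertices of each layer $1,2,\dots$. The vertices in $V_2$ are called \emph{ports}. Ports $1,\dots,p$ represent the outgoing arcs and ports $p+1,\dots,d$ the incoming arcs, both in order of increasing index. Vertex $i$ of $V_1$ is adjacent only to port $i$. Table~\ref{tab:gadgets} lists the remaining edges, as well as a vertex $\theta_i$ of $V_4$ for each port $i$, its \emph{threshold}.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
kind & windows of the ports in $V_3$ & window of $k\in V_3$ in $V_4$ & thresholds\\
\hline
switch & $\{i,i+1\}$ for port $i$ & $\{k\}$ & $\theta_i=i+1$ if $i\le p$, else $\theta_i=i$\\
stop, $p=1$ & $\{1\}$ & $\{k\}$ & $2$\\
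stop, $q=1$ & $\{2\}$ & $\{k\}$ & $1$\\
fork & $\{1\},\ \{2,3\},\ \{3,4\}$ & $[k-2,k+1]\cap[4]$ & $2,\ 4,\ 2$\\
join & $\{1,2\},\ \{2,3\},\ \{4\}$ & $[k-1,k+2]\cap[4]$ & $3,\ 1,\ 3$\\
\hline
\end{tabular}
\caption{The node gadgets.}\label{tab:gadgets}
\end{table}

A \emph{routing} of the gadget is a partition of its vertices in $V_2\cup V_3\cup V_4$ into $d$ tracks from the ports to $V_4$ and one \emph{spare} track from $V_3$ to $V_4$. Let $z_i\in V_4$ be the end of the track from port $i$. The routing \emph{pays} for the arc of port $i$ if
\[
z_i\ge\theta_i\ \text{ in the case } i\le p,\qquad z_i\le\theta_i\ \text{ in the case } i>p .
\]
It is \emph{regular} if it misses no threshold by more than one, that is, $z_i\ge\theta_i-1$ for $i\le p$ and $z_i\le\theta_i+1$ for $i>p$.

\begin{lemma}\label{lem:gadget}
Every routing pays for an admissible set of arcs. For every admissible set, including the empty set, there is a regular routing that pays for at least the arcs in this set.
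\end{lemma}

\begin{proof}
\emph{Switch.} If the routing pays for an outgoing port $i$, then $z_i=i+1$. Since the tracks are disjoint, $z_k=k+1$ for all $k\ge i$, and so no incoming arc is paid for. The routing with $z_i=i+1$ for all $i$ pays for all outgoing arcs, the routing with $z_i=i$ for all $i$ pays for all incoming arcs, and both are regular.

\emph{Stop.} There is only one routing. It misses the threshold by exactly one.

\emph{Fork.} Suppose that a routing pays for all three arcs. As $z_2=4$, the track from port $2$ uses vertex $3$ of $V_3$. The track from port $3$ then uses vertex $4$ of $V_3$, which gives $z_3\ge2$ and hence $z_3=2$. The track from port $1$ uses vertex $1$ of $V_3$, which gives $z_1\le2$ and hence $z_1=2$. This contradicts disjointness. Any two arcs are paid for by one of the following regular routings, where each track is given by its vertices in $V_3$ and $V_4$.
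\[
\begin{array}{c|cccc}
\text{ports paid for}&\text{port }1&\text{port }2&\text{port }3&\text{spare}\\ \hline
1,2&(1,2)&(3,4)&(4,3)&(2,1)\\
1,3&(1,2)&(2,3)&(3,1)&(4,4)\\
2,3&(1,1)&(3,4)&(4,2)&(2,3)
\end{array}
\]

\emph{Join.} The reflection that maps port $i$ to port $4-i$, and vertex $k$ of $V_3$ or $V_4$ to vertex $5-k$, carries the windows and thresholds of the fork to those of the join and exchanges incoming and outgoing ports. It thus preserves payment and regularity.
\end{proof}

\subsubsection{Arc gadget, padding, and the edges between $V_4$ and $V_5$}\label{sec:arc}

\paragraph{Arc gadget.}
The gadget of the arc $e_j$ has three consecutive vertices $c_j-1,\ c_j,\ c_j+1$ in $V_5$, two vertices $\ell_j<r_j$ in $V_6$, and one vertex $r'_j$ in $V_7$. The windows of $\ell_j$ and $r_j$ in $V_5$ are $\{c_j-1,c_j\}$ and $\{c_j,c_j+1\}$, respectively. The only neighbor of $r'_j$ is $r_j$.

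\paragraph{Padding.}
For each arc we add a \emph{padding edge}, consisting of a new vertex in $V_3$ adjacent to a new vertex in $V_4$. For each node we add a \emph{padding vertex} to $V_5$.

We order the layers by going through the nodes $w=1,\dots,s$. To $V_1,\dots,V_4$ we append the gadget of $w$ and then the padding edges of the arcs leaving $w$. To $V_5,V_6,V_7$ we append the padding vertex of $w$ and then the gadgets of the arcs leaving $w$. In both cases the arcs are taken in order of increasing index. With $N=3m+s$, the layers have the sizes
\begin{equation}\label{eq:sizes}
m,\quad 2m,\quad N,\quad N,\quad N,\quad 2m,\quad m .
\end{equation}
From now on we identify each of $V_4$ and $V_5$ with $[N]$. Let $\rho_j\in V_4$ be the threshold of the port of $e_j$ at its tail, and $\sigma_j\in V_4$ the threshold of its port at its head. In each gadget the thresholds of the outgoing ports are strictly increasing, and so are those of the incoming ports. The definition of a queue network therefore gives
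\begin{equation}\label{eq:order}
\rho_1<\dots<\rho_m,\qquad \sigma_1<\dots<\sigma_m,\qquad \rho_j<\sigma_j,\qquad c_j+3\le c_{j+1}.
\end{equation}

\paragraph{Connecting the gadgets.}
We make $u\in V_4$ and $v\in V_5$ adjacent unless there is an $i\in[m]$ with
\begin{equation}\label{eq:exclude}
(u<\rho_i\ \text{ and }\ v>c_i)\qquad\text{or}\qquad(u>\sigma_i\ \text{ and }\ v<c_i).
\end{equation}
This completes the definition of $G$.

\begin{lemma}\label{lem:link}
The graph $G$ is monotone. Moreover:
\begin{enumerate}[label=(\alph*)]
\item If $u\in V_4$ and $\rho_j-1\le u\le\sigma_j+1$, then $u$ is adjacent to $c_j$. It is adjacent to $c_j+1$ if also $u\ge\rho_j$, and to $c_j-1$ if also $u\le\sigma_j$.
\item The padding vertex of a node $w$ is adjacent to all vertices of the gadget of $w$ in $V_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Monotonicity is immediate from the definitions, except between $V_4$ and $V_5$. There the neighbors of $u\in V_4$ form the interval from $\lo(u)=\max(\{1\}\cup\{c_i\mid\sigma_i<u\})$ to $\hi(u)=\min(\{N\}\cup\{c_k\mid\rho_k>u\})$. Both ends are nondecreasing in $u$. The interval is nonempty because, by~\eqref{eq:order}, $\sigma_i<u<\rho_k$ implies $\rho_i<\rho_k$ and hence $c_i<c_k$.

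(a) Let $v\in\{c_j-1,c_j,c_j+1\}$. For $i<j$ we have $u\ge\rho_i$ and $v>c_i$. For $i>j$ we have $u\le\sigma_i$ and $v<c_i$. Hence only $i=j$ can satisfy~\eqref{eq:exclude}, and in the stated cases it does not.

(b) Let $v$ be the padding vertex of $w$ and let $u\in V_4$ be in the gadget of $w$. If $t_i<w$, then $u>\rho_i$ and $v>c_i$. If $t_i\ge w$, then $h_i>w$, so $u<\sigma_i$ and $v<c_i$. In neither case does~\eqref{eq:exclude} hold.
\end{proof}

The output of the reduction is the permutation $\pi$ that Lemma~\ref{lem:realize} computes from $G$. It has length $15m+3s$ and is obtained in polynomial time.

\subsection{Correctness}

We use the following notation whenever a regular routing has been chosen in every node gadget. Let $R_j$ be the track from the port of $e_j$ at its tail, extended by the neighbor of this port in $V_1$. Let $L_j$ be the track from the port of $e_j$ at its head, and let $S_j$ be the padding edge of $e_j$. These tracks have four, three, and two vertices, respectively. Their ends in $V_4$ lie in $[\rho_j-1,\sigma_j]$, $[\rho_j,\sigma_j+1]$, and $[\rho_j,\sigma_j]$, respectively. By Lemma~\ref{lem:link}(a),
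\begin{itemize}
\item $R_j$ can be continued to $c_j-1$ and to $c_j$, and also to $c_j+1$ if the tail pays for $e_j$;
\item $L_j$ can be continued to $c_j$ and to $c_j+1$, and also to $c_j-1$ if the head pays for $e_j$;
\item $S_j$ can be continued to each of these three vertices.
\end{itemize}
By Lemma~\ref{lem:link}(b), the spare track of a node and its padding vertex form a chain of size three, which we call a \emph{spare chain}. We first determine the shape of $\pi$.

\begin{lemma}\label{lem:shape}
The shape of $\pi$ is $\mu=(7^m,5^m,3^{m+s})$, whether or not $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
Let $\lambda$ be the shape of $\pi$. The layers are antichains, so Theorem~\ref{thm:greene} and~\eqref{eq:sizes} give
\begin{equation}\label{eq:bound}
\lambda_1+\dots+\lambda_k\le\sum_{i=1}^7\min\{k,|V_i|\}=\mu_1+\dots+\mu_k\qquad\text{for all }k.
\end{equation}
Choose any regular routings. The $m$ tracks $(R_j,c_j,r_j,r'_j)$ are disjoint and have seven vertices each, so~\eqref{eq:bound} is tight for $k=m$. The tracks
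\[
(R_j,\ c_j-1,\ \ell_j),\qquad (L_j,\ c_j+1,\ r_j,\ r'_j),\qquad (S_j,\ c_j)\qquad (j\in[m])
\]
and the spare chains form a partition of type $(6^{2m},3^{m+s})$, so~\eqref{eq:bound} is tight for $k=2m$ and $k=N$. The left side of~\eqref{eq:bound} is concave in $k$, and the right side is affine on each of $[0,m]$, $[m,2m]$, and $[2m,N]$. Hence equality holds throughout.
\end{proof}

\subsubsection{Completeness}

\begin{lemma}\label{lem:complete}
If the network has a charging, then $\pi$ has a Greene partition.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gadget} we can choose for every node a regular routing that pays for all arcs assigned to this node. If $e_j$ is assigned to its tail, take the tracks
\[
(R_j,\ c_j+1,\ r_j,\ r'_j),\qquad (L_j,\ c_j,\ \ell_j),\qquad (S_j,\ c_j-1).
\]
If it is assigned to its head, take the tracks
\[
(R_j,\ c_j,\ r_j,\ r'_j),\qquad (L_j,\ c_j-1,\ \ell_j),\qquad (S_j,\ c_j+1).
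\]
In both cases they have seven, five, and three vertices and cover the gadget of $e_j$. Together with the $s$ spare chains, they form a partition of $\pi$ of type $\mu$.
\end{proof}

\subsubsection{Soundness}

\begin{lemma}\label{lem:sound}
If $\pi$ has a Greene partition, then the network has a charging.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape} the partition has type $\mu$. Each chain meets each layer at most once. Thus the $m$ long chains, those of size seven, meet all layers and exhaust $V_1$ and $V_7$. The $m$ medium chains, those of size five, then meet all of $V_2,\dots,V_6$ and exhaust the rest of $V_2$ and $V_6$. The chains of size three lie in $V_3,V_4,V_5$. Hence all chains are tracks.

Apply Lemma~\ref{lem:uncross} to the long tracks and, separately, to the medium tracks. Since the tails of the arcs are nondecreasing, the $j$-th vertex of $V_1$ is adjacent to the port of $e_j$ at its tail. The $j$-th long track therefore passes through this port and through $r_j$. The vertices of $V_2$ left for the medium tracks are the incoming ports. These also appear in the order of their arcs, since the heads are nondecreasing. The $j$-th medium track therefore leads from the port of $e_j$ at its head to $\ell_j$.

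Within $V_1,\dots,V_4$ no edge leaves a node gadget, so the tracks induce a routing of each such gadget. We claim that each arc $e_j$ is paid for by at least one of its ends. Suppose that the tail does not pay. Then the $j$-th long track has a vertex $u<\rho_j$ in $V_4$, and by~\eqref{eq:exclude} its vertex in $V_5$ is at most $c_j$. That vertex is adjacent to $r_j$, so it is $c_j$. If the head does not pay, then in the same way the vertex of the $j$-th medium track in $V_5$ is at least $c_j$ and adjacent to $\ell_j$, so it is $c_j$. As the two tracks are disjoint, the claim follows.

Assign each arc to an end that pays for it. By Lemma~\ref{lem:gadget}, this is a charging.
\end{proof}

Lemmas~\ref{lem:network}, \ref{lem:shape}, \ref{lem:complete}, and~\ref{lem:sound} together with Theorem~\ref{thm:sat} prove Theorem~\ref{thm:hard}.

\subsection{Consequences for clustering and coloring}

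\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Let $\pi$ be the permutation constructed above, $n$ its length, and $\lambda$ its shape. For \textsc{Cluster Deletion} take the permutation graph of $\pi$, whose clique number is $\lambda_1=7$. For the coloring problems take its complement. In each case the feasible solutions are the partitions of $\pi$ into chains. By Theorem~\ref{thm:greene}, the type $\tau$ of such a partition satisfies $\tau_1+\dots+\tau_k\le\lambda_1+\dots+\lambda_k$ for all $k$.

By Karamata's inequality~\cite{MOA}, $\sum_i\varphi(\tau_i)\le\sum_i\varphi(\lambda_i)$ for every strictly convex function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$, and equality holds only if $\tau=\lambda$. We apply this to $\varphi(t)=t(t-1)/2$ for \textsc{Cluster Deletion} and to $\varphi(t)=t\log t$ for \textsc{Minimum Entropy Coloring}. For \textsc{Sum Coloring} we have
\[
\sum_i i\tau_i=\sum_{k\ge0}(n-\tau_1-\dots-\tau_k)\ \ge\ \sum_{k\ge0}(n-\lambda_1-\dots-\lambda_k)=\sum_i i\lambda_i,
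\]
again with equality only if $\tau=\lambda$. In all three cases the optimum thus equals the Greene bound if and only if $\pi$ has a Greene partition.
\end{proof}

\section{Polynomial-time algorithm for two distinct parts}\label{sec:poly}

Let $P$ be a permutation of length $n$ and shape $\lambda$. If $\lambda=(a^p)$, then a minimum partition into chains has $p$ chains, by Theorem~\ref{thm:greene} and Dilworth's theorem. Each has at most $a$ points and hence exactly $a$. Such a partition can be found in polynomial time, so we assume that
\[
\lambda=(a^p,b^q)\qquad\text{with } a>b\ge1\text{ and }p,q\ge1 .
\]
We first characterize the set of points covered by the chains of size $a$, and then express the characterization by difference constraints.

\subsection{The points on long chains}

The $i$-th \emph{level} of a set $X\subseteq P$ consists of the points $u\in X$ for which a longest chain in $X$ ending at $u$ has size $i$. Levels are antichains, and the level increases strictly along every chain in $X$. Let $H_1,\dots,H_a$ be the levels of $P$.

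We have $\lambda'_1=\dots=\lambda'_b=p+q$. By Theorem~\ref{thm:greene}, a largest union $F$ of $b$ antichains has $b(p+q)$ points. Frank's minimum-cost flow algorithm~\cite{Frank} finds such a set in polynomial time. It has at most $b$ levels, each with at most $p+q$ points. Hence it has exactly $b$ levels $A_1,\dots,A_b$, each with exactly $p+q$ points. Let $\mathcal B$ be the list $H_1,\dots,H_a,A_1,\dots,A_b$.

For disjoint antichains $X$ and $Y$ we write $X\sqsubset Y$ if there is a bijection $\psi\colon X\to Y$ with $u\prec\psi(u)$ for all $u\in X$.

\begin{lemma}\label{lem:U}
The permutation $P$ has a Greene partition if and only if some set $U\subseteq P$ satisfies the following conditions.
\begin{enumerate}[label=(U\arabic*)]
\item $|U\cap B|=p$ for all $B\in\mathcal B$.
\item $P\setminus F\subseteq U$.
\item $U\cap H_i\sqsubset U\cap H_{i+1}$ for $1\le i<a$.
\item $A_i\setminus U\sqsubset A_{i+1}\setminus U$ for $1\le i<b$.
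\item If $u\in H_i\cap A_j$, then $|\{v\in U\cap H_i\mid v\lhd u\}|=|\{v\in U\cap A_j\mid v\lhd u\}|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given such a set $U$, the bijections in (U3) link $U$ into $p$ chains of size $a$. Those in (U4) link $F\setminus U$ into $q$ chains of size $b$. By (U2) these chains cover $P$.

Conversely, take a Greene partition and let $U$ be the union of its chains of size $a$. Each of these meets every $H_i$ exactly once. Since the partition has $p+q$ chains, all of its chains meet every $A_i$ exactly once. In particular, the chains of size $b$ lie in $F$. This gives (U1)--(U4).

For (U5), let $C$ be one of the chains of size $a$, and let $v$ and $v'$ be its points in $H_i$ and $A_j$. If $u\in C$, then $v=v'=u$. Otherwise both $v$ and $v'$ are incomparable with $u$. They are equal or comparable to each other, so by transitivity neither $v\lhd u\lhd v'$ nor $v'\lhd u\lhd v$ is possible. Thus $v\lhd u$ if and only if $v'\lhd u$, and $C$ contributes equally to both sides of (U5).
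\end{proof}

Condition (U5) was not needed to construct the partition. Its purpose is to keep the system below in difference form. Conditions (U3) and (U4) can be checked by counting.

\begin{lemma}\label{lem:count}
Let $X$ and $Y$ be disjoint antichains of equal size. Then $X\sqsubset Y$ if and only if, for all $t\in[n]$,
\begin{align*}
|\{u\in X\mid x(u)\le t\}|&\ge|\{v\in Y\mid x(v)\le t\}|,\\
|\{u\in X\mid y(u)\ge t\}|&\le|\{v\in Y\mid y(v)\ge t\}|.
\end{align*}
In that case the $\lhd$-preserving bijection witnesses $X\sqsubset Y$.
\end{lemma}

\begin{proof}
A bijection that increases both coordinates clearly implies the inequalities. Conversely, let $u_k$ and $v_k$ be the $k$-th points of $X$ and $Y$ with respect to $\lhd$. The first inequality for $t=x(v_k)$ gives $x(u_k)\le x(v_k)$. The second one for $t=y(u_k)$ gives $y(v_k)\ge y(u_k)$. As $u_k\ne v_k$, we obtain $u_k\prec v_k$.
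\end{proof}

\subsection{Reduction to difference constraints}

For each entry $B$ of $\mathcal B$ and $0\le k\le|B|$ we introduce an integer variable $f_B(k)$. It stands for the number of points of $U$ among the first $k$ points of $B$ with respect to $\lhd$. These variables play the same role as height functions in tiling problems~\cite{Thurston}. We abbreviate $g_B(k)=k-f_B(k)$. For $t\in[n]$, the sets $\{u\in B\mid x(u)\le t\}$ and $\{u\in B\mid y(u)\ge t\}$ are initial segments of $B$. Let $\alpha_B(t)$ and $\beta_B(t)$ be their sizes. The constraints are as follows.
\begin{enumerate}[label=(D\arabic*)]
\item For all $B\in\mathcal B$: $f_B(0)=0$, $f_B(|B|)=p$, and $0\le f_B(k)-f_B(k-1)\le1$ for $1\le k\le|B|$.
\item If the $k$-th point of $H_i$ is not in $F$, then $f_{H_i}(k)-f_{H_i}(k-1)=1$.
\item For $(B,B')=(H_i,H_{i+1})$ with $1\le i<a$, and for all $t\in[n]$,
\[
f_B(\alpha_B(t))\ge f_{B'}(\alpha_{B'}(t))\qquad\text{and}\qquad f_B(\beta_B(t))\le f_{B'}(\beta_{B'}(t)).
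\]
\item For $(B,B')=(A_i,A_{i+1})$ with $1\le i<b$, and for all $t\in[n]$, the same two inequalities hold with $g$ in place of $f$.
\item If the $k$-th point of $H_i$ is the $k'$-th point of $A_j$, then $f_{H_i}(k-1)=f_{A_j}(k'-1)$ and $f_{H_i}(k)=f_{A_j}(k')$.
\end{enumerate}

\begin{lemma}\label{lem:system}
The system (D1)--(D5) has an integer solution if and only if $P$ has a Greene partition.
\end{lemma}

\begin{proof}
If $U$ is as in Lemma~\ref{lem:U}, then its counts satisfy (D1), (D2), and (D5) by (U1), (U2), and (U5). They satisfy (D3) and (D4) by (U3), (U4), and Lemma~\ref{lem:count}.

Conversely, take an integer solution. Put the $k$-th point of $H_i$ into $U$ exactly if $f_{H_i}(k)-f_{H_i}(k-1)=1$. By (D1), $f_{H_i}$ counts the points of $U$ in the initial segments of $H_i$. Every point of $A_j$ lies in some $H_i$, and by (D5) the functions $f_{A_j}$ and $f_{H_i}$ have the same increment at this point. Hence $f_{A_j}$ counts the points of $U$ in the initial segments of $A_j$, and $g_{A_j}$ counts the other points. Now (U1), (U2), and (U5) follow from (D1), (D2), and (D5), while (U3) and (U4) follow from (D3), (D4), and Lemma~\ref{lem:count}.
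\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
The system has $O(n)$ variables and $O(n^2)$ constraints. After introducing a variable that represents zero, each constraint is a conjunction of inequalities of the form $\xi-\eta\le c$, with variables $\xi,\eta$ and an integer $c$ of absolute value $O(n)$. The Bellman--Ford algorithm decides in polynomial time whether such a system is feasible and, if so, returns an integer solution~\cite{CLRS}. By Lemma~\ref{lem:system} this decides \GP. From a solution we read off $U$ and then obtain the chains from the bijections of Lemma~\ref{lem:count}.
\end{proof}

\section{Conclusions}

In terms of the number of distinct parts of the shape, the complexity of \GP\ is now settled: it is polynomial for at most two and NP-complete for three. In terms of the largest part a gap remains. The answer is always yes for $\lambda_1\le3$ and the problem is NP-complete for $\lambda_1=7$, and we do not know its complexity for $\lambda_1\in\{4,5,6\}$. The same clique numbers remain open for \textsc{Cluster Deletion} on permutation graphs. In our construction only forks and joins need $V_3$ and $V_4$ to be different layers, so a hardness proof for $\lambda_1=6$ along these lines would need another way to express a condition on three arcs.

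Our instances also have many parts. It would be interesting to know whether \GP\ is fixed-parameter tractable with respect to the number of parts, which is the length of a longest decreasing subsequence.

\begin{thebibliography}{99}
\small

\bibitem{dBK} M.~de Berg and A.~Khosravi. Optimal binary space partitions for segments in the plane. \emph{International Journal of Computational Geometry \& Applications}, 22(3):187--205, 2012.

\bibitem{CFJ} J.~Cardinal, S.~Fiorini, and G.~Joret. Minimum entropy coloring. \emph{Journal of Combinatorial Optimization}, 16(4):361--377, 2008.

\bibitem{CLRS} T.~H. Cormen, C.~E. Leiserson, R.~L. Rivest, and C.~Stein. \emph{Introduction to Algorithms}, third edition, Section 24.4. MIT Press, 2009.

\bibitem{CPW} A.~Crites, G.~Panova, and G.~S. Warrington. Shape and pattern containment of separable permutations. arXiv:1011.5491.

\bibitem{Frank} A.~Frank. On chain and antichain families of a partially ordered set. \emph{Journal of Combinatorial Theory, Series B}, 29(2):176--184, 1980.

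\bibitem{GHPR} N.~Galesi, T.~Huynh, A.~Patey, and F.~Ranjbar. Cluster deletion in cographs, permutation graphs, and graphs with bounded clique number. arXiv:2505.00922.

\bibitem{GHN} Y.~Gao, D.~R. Hare, and J.~Nastos. The cluster deletion problem for cographs. \emph{Discrete Mathematics}, 313(23):2763--2771, 2013.

\bibitem{Greene} C.~Greene. An extension of Schensted's theorem. \emph{Advances in Mathematics}, 14(2):254--265, 1974.

\bibitem{GK} C.~Greene and D.~J. Kleitman. The structure of Sperner $k$-families. \emph{Journal of Combinatorial Theory, Series A}, 20(1):41--68, 1976.

\bibitem{HD} R.~A. Hearn and E.~D. Demaine. PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation. \emph{Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{HR} L.~S. Heath and A.~L. Rosenberg. Laying out graphs using queues. \emph{SIAM Journal on Computing}, 21(5):927--958, 1992.

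\bibitem{JansenOCCP} K.~Jansen. Approximation results for the optimum cost chromatic partition problem. \emph{Journal of Algorithms}, 34(1):54--89, 2000.

\bibitem{JansenMES} K.~Jansen. The mutual exclusion scheduling problem for permutation and comparability graphs. \emph{Information and Computation}, 180(2):71--81, 2003.

\bibitem{KP} A.~L. Konstantinidis and C.~Papadopoulos. Cluster deletion on interval graphs and split related graphs. \emph{Algorithmica}, 83(7):2018--2046, 2021.

\bibitem{Kubicka} E.~Kubicka. The chromatic sum of a graph: history and recent developments. \emph{International Journal of Mathematics and Mathematical Sciences}, 2004(30):1563--1573, 2004.

\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}, second edition. Springer, 2011.

\bibitem{Schensted} C.~Schensted. Longest increasing and decreasing subsequences. \emph{Canadian Journal of Mathematics}, 13:179--191, 1961.

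\bibitem{Thurston} W.~P. Thurston. Conway's tiling groups. \emph{American Mathematical Monthly}, 97(8):757--773, 1990.

\bibitem{West} D.~B. West. ``Poly-unsaturated'' posets: the Greene--Kleitman theorem is best possible. \emph{Journal of Combinatorial Theory, Series A}, 41(1):105--116, 1986.

\end{thebibliography}

\end{document}
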